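\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BE}{{\mathbb{E}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CB}{{\mathcal{B}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CD}{{\mathcal{D}}}
\newcommand{\CF}{{\mathcal{F}}}
\newcommand{\CR}{{\mathcal{R}}}
\newcommand{\Piv}{{\rm Piv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Uniqueness and sharpness for levelset percolation\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the level sets of the field $\Psi(y)=\sum_{x\in\eta}l(|x-y|)$, where $\eta$ is a
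Poisson process in $\BR^d$ and $l$ is positive, continuous, non-increasing and integrable at
infinity. Broman and Meester proved that for $d=2$ the unbounded component of a level set is
unique, and they left the case $d\geq3$ open.

We prove uniqueness for every $d\geq 2$ and every level $h$ below the critical value $h_c$, with
no further assumption on $l$. Under a smoothness condition on $l$ we also show that there is at
most one unbounded component at $h_c$. It follows that the percolation function is continuous away
from $h_c$. On the way we show that the phase transition is sharp for every $l$: connection
probabilities decay exponentially above $h_c$, and below $h_c$ there is percolation in a slab.
\end{abstract}

\section{Introduction}

Let $\eta$ be a Poisson process of rate 1 in $\BR^d$, where $d\geq2$. Let the attenuation function
$l:(0,\infty)\to(0,\infty)$ be continuous and non-increasing, and put $l(0):=\lim_{r\to0}l(r)$.
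Broman and Meester \cite{BM} extended the Boolean model of continuum percolation (see \cite{MR}) by
considering the field
\[
\Psi(y):=\sum_{x\in\eta}l(|x-y|)
\]
and its level sets $\Psi_{\geq h}:=\{y:\Psi(y)\geq h\}$ and $\Psi_{>h}:=\{y:\Psi(y)>h\}$, for $h>0$.
A set {\em percolates} if it has an unbounded connected component. By ergodicity, the number of
unbounded components of a level set is a.s.\ constant. The critical value is
\[
h_c:=\sup\{h:\Psi_{\geq h}\textrm{ percolates a.s.}\}.
\]
It is shown in \cite{BM} that $0<h_c<\infty$ when
\begin{equation}\label{eqn:int}
\int_1^\infty r^{d-1}l(r)\,dr<\infty,
\end{equation}
and that otherwise $\Psi$ is identically infinite. We assume \eqref{eqn:int} throughout.

For $d=2$, Broman and Meester proved that the unbounded component is unique, by adapting the planar
argument of \cite{GKR}. They expected the same for $d\geq3$, and named two obstacles to the
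classical proofs of Newman and Schulman \cite{NS} and Burton and Keane \cite{BK}. One is that a
point added to $\eta$ changes the field everywhere, so that no modification is local. The other is
that an unbounded component might be so thin that it contains nothing which can be counted. Our main
result is the following.

\begin{theorem}\label{thm:uniqueness}
For every $d\geq2$ and every $h<h_c$, each of $\Psi_{>h}$ and $\Psi_{\geq h}$ a.s.\ has exactly one
unbounded component. The unbounded component of $\Psi_{\geq h}$ is the closure of that of
$\Psi_{>h}$.
\end{theorem}

Nothing percolates above $h_c$, so only the critical level remains. Call $l$ {\em smooth} if it is
$C^2$ on $(0,\infty)$, if $l'(r)<0$ for all large $r$, and if $|l'|+|l''|$ is bounded on
$[1,\infty)$ by a non-increasing function satisfying \eqref{eqn:int}. Examples are $r^{-\alpha}$ and
$(1+r)^{-\alpha}$ for $\alpha>d$, and $\exp(-r^\gamma)$ for $\gamma>0$.

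\begin{theorem}\label{thm:critical}
If $l$ is smooth, then for every $d\geq2$ and every $h$, including $h=h_c$, each of $\Psi_{>h}$ and
$\Psi_{\geq h}$ a.s.\ has at most one unbounded component.
\end{theorem}

\noindent{\bf Remark:} One case is settled neither here nor in \cite{BM}, namely $h=h_c$ when
$d\geq3$ and $l$ is not smooth. There we only show that $\Psi_{>h_c}$ has $0$, $1$ or infinitely many
unbounded components.
\medskip

Let $\CC_{o,\geq}(h)$ and $\CC_{o,>}(h)$ be the components of the origin $o$ in the two level sets,
and let $\theta_\geq(h)$ and $\theta_>(h)$ be the probabilities that they are unbounded. For $d=2$
and $h<h_c$, the next result is in \cite{BM}.

\begin{theorem}\label{thm:theta}
For every $d\geq2$, the functions $\theta_\geq$ and $\theta_>$ coincide. They are left-continuous at
$h_c$ and continuous at every other level.
\end{theorem}

The proof of Theorem \ref{thm:uniqueness} requires an understanding of the phase transition which is
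of independent interest. It shows that \eqref{eqn:int}, which is necessary for a transition to
exist, already makes the transition sharp.

\begin{theorem}\label{thm:sharp}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] If $h>h_c$, there is a $c>0$ such that $\BP(\CC_{o,\geq}(h)\not\subset B(o,n))\leq e^{-cn}$
for all large $n$.
\item[(b)] If $h<h_c$, there is an $R<\infty$ such that $\Psi_{>h}$ still percolates a.s.\ when $l$ is
replaced by $(l-l(R))_+$.
\item[(c)] If $h<h_c$, there is an $L<\infty$ such that
$\Psi_{>h}\cap(\BR^2\times[-L,L]^{d-2})$ percolates a.s.
\end{enumerate}
\end{theorem}

Two earlier uniqueness results are close to ours. Severo \cite{SevU} treats smooth Gaussian fields
at all levels. He uses the Kac--Rice formula to show that a Cameron--Martin shift changes the
topology only locally. Theorem \ref{thm:critical} has the same outline, but we use no density
estimates. Panagiotis and Stauffer \cite{PS} treat supercritical monotone lattice models without
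insertion tolerance. They assume that an insertion creates no new infinite cluster away from the
cluster where it is made, which here is precisely the first obstacle above. As in \cite{PS} and in
the work of H\"aggstr\"om and Peres \cite{HP}, we prove Theorem \ref{thm:uniqueness} by showing that
every unbounded component meets a reference cluster built at a lower intensity. Sharpness was known
for a class of planar shot noise fields with symmetric marks \cite{LM}, and, in the subcritical
phase, for the region covered $k$ times by a Boolean model with bounded grains \cite{LPY}.

Our substitute for finite energy is a geometric observation. Far away, the field of a few added
points is dominated by the field of a {\em shield}, a few points scattered around them on a much
larger scale. A shield hardly changes the law of $\eta$. Used on one scale, this deals with the first
obstacle. Used on all scales, it shows that an unbounded component cannot avoid a sufficiently
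widespread set (Proposition \ref{prop:hit}), and this deals with the second.

Parts (a) and (b) of Theorem \ref{thm:sharp} are proved in Section \ref{sec:sharp}. Shields are the
subject of Section \ref{sec:hit}. In Section \ref{sec:ref} we build the reference cluster and prove
part (c). Theorems \ref{thm:uniqueness}--\ref{thm:theta} are proved in Section \ref{sec:uniqueness}.

\medskip
We end with some conventions. Replacing $l$ by $\min(l,h_c+1)$ changes no level set with $h<h_c+1$,
and the results for higher levels follow by monotonicity. So, except in Lemma \ref{lemma:tame}, we
take $l$ to be bounded, and hence uniformly continuous. We write $\Psi[\omega]$ for the field of a
point set $\omega$. By \eqref{eqn:int}, the series defining our fields a.s.\ converge locally
uniformly, so the fields are continuous. In particular $\Psi_{>h}$ is open, and its components are
path connected. The open ball is $B(x,r)$. For a cube $Q$, we let $aQ$ be the open concentric cube
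whose side is $a$ times as long. We use the FKG inequality for Poisson processes freely.

We will also use the following fact about a continuous function $f$.
\begin{equation}\label{eqn:limit}
\parbox{0.85\textwidth}{If $h_n\to h$ and, for all $n$, a path in $\{f\geq h_n\}$ joins $o$ to
$\partial B(o,n)$, then the component of $o$ in $\{f\geq h\}$ is unbounded.}
\end{equation}
To see this, stop the paths at a fixed radius and take a subsequential Hausdorff limit.

\section{Sharpness of the phase transition}\label{sec:sharp}

We first outline the argument. We halve the range of $l$ repeatedly. Each halving costs a small
amount of level, except near cubes that contain far too many points. Such cubes are very rare, and
we trade them for small random increases of the field. Interpolations of this type were used for
Gaussian fields in \cite{DGRS,SevS}, and the comparison of derivatives goes back to Aizenman and
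Grimmett \cite{AG}.

Put $l_j:=(l-l(2^j))_+$, which vanishes on $[2^j,\infty)$, and let $\Psi^j$ be the corresponding
field. Say that a set {\em crosses} if it contains a path from $o$ to $\partial B(o,n)$.

Fix $h>0$ and $0<\delta<\min(h,l(0))/3$. Let $j\geq1$ satisfy $l(2^j)<\delta$, and write $R=2^j$. The
cubes $R(z+[0,1)^d)$, $z\in\BZ^d$, are called $R$-cubes. Independently, let each $R$-cube be
{\em marked} with probability $p$ and each site $w\in\BZ^d$ be {\em active} with probability $q$. Let
$\chi$ be the indicator of the union of the cubes $w+(-1,1)^d$ over the active $w$, and set
\[
\Omega:=\{\Psi^j+\delta\chi>b\}\cup\bigcup_{Q\textrm{ marked}}7Q,
\qquad \theta_n(j,b,p,q):=\BP(\Omega\textrm{ crosses}).
\]
For an $R$-cube $Q$, let $\Piv_Q$ be the event that $\Omega\cup7Q$ crosses while $\Omega$ does not.

\begin{lemma}\label{lemma:surgery}
There is a $C_1=C_1(d,l,h,\delta)\geq0$ such that, for all $j$ as above and all $b\in[h-\delta,h]$,
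$p\in[0,1/2]$, $q\in[1/4,3/4]$ and $n\geq3dR$,
\[
\sum_Q\BP(\Piv_Q)\leq e^{C_1R^d}\,\frac{\partial\theta_n}{\partial q}.
\]
\end{lemma}

\begin{proof}
Choose a negative power $a$ of 2 such that $|l(r)-l(r')|\leq\delta/2$ whenever
$|r-r'|\leq2a\sqrt d$. The same bound then holds for $l_j$. Fix an integer $m>2h/\delta$. Divide the
$R$-cubes into {\em cells} of side $a$, and call a cell {\em full} if it holds at least $m$ points.
If $x$ lies in a full cell, or in a cell touching a full cell, then
\begin{equation}\label{eqn:small}
l_j(|x-y|)>\delta\quad\Longrightarrow\quad\Psi^j(y)>h,
\end{equation}
because each point of the full cell contributes more than $\delta/2$ at $y$. Taking $y=x$ shows that
full cells lie in $\Omega$.

Fix $Q$, and modify the configuration as follows. Delete the points in the cells of $7Q$, unmark the
$R$-cubes of $11Q$, and deactivate the sites of $21Q$. This shrinks $\Omega$ and makes it disjoint
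from $5Q$. Then put $m$ uniform points in one fixed cell of $Q$, and call the result $\sigma_0$. The
last operation only adds a subset of $3Q$ to $\Omega$. This subset is isolated from the rest of
$\Omega$, and its diameter is less than $n$. So on $\Piv_Q$ the set $\Omega(\sigma_0)$ does not cross.

List the cells of $17Q$, starting with the one just filled, so that every later cell touches an
earlier one. For each cell in turn, and for $i=1,\ldots,m$, add a uniform point to the cell if it
has fewer than $i$ points. This gives configurations $\sigma_1,\ldots,\sigma_N$, where
$N=m(17R/a)^d$. Let $\sigma_k^+$ be $\sigma_k$ with all sites of $21Q$ activated. An added point
affects the field only in $19Q$, where $\chi=0$ in $\sigma_k$ and $\chi=1$ in $\sigma_k^+$. Hence
\eqref{eqn:small} gives
\[
\Omega(\sigma_{k+1})\subset\Omega(\sigma_k^+)\qquad(0\leq k<N).
\]
Moreover $\Omega(\sigma_N^+)\supset\Omega\cup7Q$, since $17Q$ is covered and nothing has been lost
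outside it.

On $\Piv_Q$, let $k$ be the last index for which $\Omega(\sigma_k)$ does not cross. By the two
inclusions, $\Omega(\sigma_k^+)$ crosses. If we activate the sites of $21Q$ in $\sigma_k$ one at a
time, in a fixed order, we therefore pass a configuration in which one of these sites is pivotal.

We have described at most $CR^{2d}$ random configurations in all. Each comes from the original one
by fixing at most $CR^d$ marks and sites, and by emptying or topping up at most $CR^d$ cells. Fixing
a mark or a site gives a law of density at most 4. Treating a cell gives a law of density at most
$1/\min_{i\leq m}\BP({\rm Poi}(a^d)=i)$. Thus each configuration has density at most $e^{CR^d}$ with
respect to the original law, and
\[
\BP(\Piv_Q)\leq e^{CR^d}\sum_{w\in21Q}\BP(w\textrm{ is pivotal}).
\]
Here $C$ may vary, but depends only on $d$, $a$ and $m$. Now sum over $Q$ and apply Russo's formula.
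\end{proof}

It is essential that $C_1$ does not depend on $j$. This is what lets us work with \eqref{eqn:int}
alone.

\begin{proposition}\label{prop:trunc}
There are $J$ and $c,C\in(0,\infty)$ such that $l(2^J)<\delta$ and, for all $n$,
\[
\BP(\Psi_{>h}\textrm{ crosses})\leq\theta_n(J,h-\delta,0,1/2)+Ce^{-cn}.
\]
\end{proposition}

\begin{proof}
Let $A=C_1+4$ and $\epsilon_j=5^dA\,2^{jd}l(2^j)$. By \eqref{eqn:int} and monotonicity,
$\sum_j\epsilon_j<\infty$. Choose $J\geq3$ with $l(2^J)<\delta$ and
$\sum_{j\geq J}\epsilon_j\leq\delta$.

Let $j\geq J$ and $R=2^j$. Call an $R$-cube $Q$ {\em heavy} if $\eta(Q)>AR^d$. By Markov's
inequality applied to $e^{\eta(Q)}$, this has probability $p_j\leq e^{(2-A)R^d}$. The function
$l_{j+1}-l_j$ is at most $l(R)$ and vanishes on $[2R,\infty)$, so
\begin{equation}\label{eqn:step}
\Psi^{j+1}(y)\leq\Psi^j(y)+\epsilon_j\quad\textrm{if }B(y,2R)\textrm{ meets no heavy $R$-cube}.
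\end{equation}
A Poisson process in $Q$ conditioned to have at most $AR^d$ points is dominated by an unconditioned
one. So there is a Poisson process $\eta'$, independent of the set of heavy cubes, which contains
$\eta$ in every cube that is not heavy. Form $\Omega$ from $\eta'$, with the heavy cubes as the marked
ones. By \eqref{eqn:step},
\[
\theta_n(j+1,b+\epsilon_j,0,q)\leq\theta_n(j,b,p_j,q).
\]
By Russo's formula and Lemma \ref{lemma:surgery},
$\partial_p\theta_n\leq2e^{C_1R^d}\partial_q\theta_n$. Since $2p_je^{C_1R^d}\leq2^{-j}$, integrating
along a line segment gives
\begin{equation}\label{eqn:halve}
\theta_n(j+1,b+\epsilon_j,0,q)\leq\theta_n(j,b,0,q+2^{-j})
\end{equation}
for $b\in[h-\delta,h]$, $q\in[1/4,1/2]$ and $n\geq3d\,2^j$.

Let $j_1$ be the least $j\geq J$ with $3d\,2^j>n$. For $j\geq j_1$ the ball $B(o,n+2^{j+1})$ meets a
bounded number of $2^j$-cubes. Outside an event of probability $Ce^{-cn}$ none of these is heavy, for
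any $j\geq j_1$. Then \eqref{eqn:step} gives $\Psi\leq\Psi^{j_1}+\sum_{j\geq j_1}\epsilon_j$ on the
closure of $B(o,n)$. It remains to apply \eqref{eqn:halve} for $j=j_1-1,\ldots,J$, starting from
$q=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Take $h'\in(h,h_c)$, and apply Proposition \ref{prop:trunc} at level $h'$ with $2\delta<h'-h$. The
open set $\Psi_{>h'}$ percolates, so $\theta_>(h')>0$. Hence, with positive probability,
$\{\Psi^J>h'-2\delta\}$ crosses for all $n$. By \eqref{eqn:limit} and ergodicity, $\{\Psi^J>h\}$
percolates a.s.
\end{proof}

For part (a) we use the method of Duminil-Copin, Raoufi and Tassion \cite{DRT,DRT2}, which rests on
two results.
\begin{itemize}
\item The OSSS inequality (\cite{OSSS}; see \cite{DRT2} for general product spaces). Suppose that an
algorithm determines an event $E$ by revealing independent coordinates one at a time. Then
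\[
\BP(E)\BP(E^c)\leq\sum_i\BP(i\textrm{ is revealed})\,
\BP(\textrm{resampling $i$ changes }{\bf 1}_E).
\]
\item Lemma 3.1 of \cite{DRT}. Let $f_n$ be a convergent sequence of increasing differentiable
functions from a compact interval to $[0,1]$, with $f_n'\geq c\,nf_n/\sum_{k<n}f_k$ for large $n$.
Then there is a $q_1$ such that $f_n(q)$ decays exponentially for $q<q_1$, while
$\lim_nf_n(q)>0$ for $q>q_1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
By monotonicity in $h$, it suffices to bound the probability that $\Psi_{>h}$ crosses, for each
$h>h_c$. Take $\delta$ with $h-2\delta>h_c$, and $J$ as in Proposition \ref{prop:trunc}. Put
$f_n(q)=\theta_n(J,h-\delta,0,q)$ for $q\in[1/4,3/4]$ and $n\geq1$, and put $f_0=1$. Since
$\Omega\subset\Psi_{>h-2\delta}$, we have $f_n\to0$ by \eqref{eqn:limit}.

The coordinates are the contents (points and sites) of the $2^J$-cubes. For $1\leq k\leq n$, consider
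the following algorithm. Compute $\Omega$ from the contents revealed so far, treating the other cubes
as empty and inactive. Reveal a new cube $Q$ whenever $5Q$ meets $\partial B(o,k)$, or is joined to
it in this set within the closure of $B(o,n)$. When no such cube is left, the field is known in a
neighbourhood of the sphere and of all that is joined to it. So we know whether $\Omega$ crosses.

Let $z$ be a site in $Q$. If $Q$ is revealed and $5Q\subset\Omega$, then $z$ is joined to
$\partial B(o,k)$. By the FKG inequality, $Q$ is therefore revealed with probability at most $Cf_i$,
where $i$ is the integer part of $||z|-k|$. Resampling $Q$ changes the outcome with probability at
most $2\BP(\Piv_Q)$. Also $1-f_n\geq\BP(o\notin\Omega)\geq c$. Averaging the OSSS inequality over $k$
and using Lemma \ref{lemma:surgery}, we get $f_n'\geq c\,nf_n/\sum_{k<n}f_k$ for large $n$. Hence
$f_n(1/2)$ decays exponentially, and Proposition \ref{prop:trunc} completes the proof.
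\end{proof}

\section{Sets that an unbounded component cannot avoid}\label{sec:hit}

In this section $h>0$ is arbitrary, $\omega$ is a Poisson process of rate $\beta>0$, and
\[
f:=\varphi+\Psi[\omega],
\]
where $\varphi\geq0$ is a deterministic continuous function. Events are regarded as Borel sets of
continuous functions, with the topology of locally uniform convergence. The words increasing and
decreasing refer to the pointwise order.

Put $\kappa:=17d^2$. For a cube $Q$ with centre $z$ and side $R$, and an integer $K\geq1$, let
\[
g_{Q,K}(y):=K\,l\big((|y-z|-3\sqrt dR)_+\big).
\]
The {\em shield} $\xi_{Q,K}$ consists of $K$ uniform points in each of the $2d$ cubes $Q\pm8dRe_i$,
independent of each other and of $\omega$. These cubes lie in $\kappa Q$. Part (ii) of the next lemma
extends the estimate given in \cite{BM} for a single added point.

\begin{lemma}\label{lemma:shield}
Write $\xi=\xi_{Q,K}$ and $g=g_{Q,K}$.
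\begin{enumerate}
\item[(i)] The field of any $K$ points of $5Q$ is at most $g$ everywhere, and $\Psi[\xi]\geq g$
outside $\kappa Q$.
\item[(ii)] The law of $\omega+\xi$ has a density $D$ with respect to that of $\omega$. It depends
only on the numbers of points in the $2d$ cubes, and
$\BE D(\omega+\xi)=\BE D(\omega)^2\leq\exp(2dK^2/(\beta R^d))$.
\item[(iii)] For every decreasing event $\CD$,
\[
\BP(f\in\CD,\ f+\Psi[\xi]\notin\CD)\leq\big(\exp(2dK^2/(\beta R^d))-1\big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $z=o$. The first claim holds because $5Q\subset B(o,3\sqrt dR)$. If $y\notin\kappa Q$, then
$|y|\geq8d^{3/2}R$. Choose $e=\pm e_i$ with $\langle y,e\rangle\geq|y|/\sqrt d$. Then
\[
|y-8dRe|^2\leq|y|^2-16\sqrt dR|y|+64d^2R^2\leq(|y|-4\sqrt dR)^2.
\]
So all $K$ points in $Q+8dRe$ are within $|y|-3\sqrt dR$ of $y$. This proves (i).

Put $\lambda=\beta R^d$. Adding $K$ uniform points to one cube gives the density
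$N(N-1)\cdots(N-K+1)/\lambda^K$, where $N$ is the number of points in the cube. Its second moment is
$\sum_i\binom Ki^2i!\,\lambda^{-i}\leq e^{K^2/\lambda}$. Taking the product over the $2d$ cubes gives
(ii). The probability in (iii) equals $\BP(f\in\CD)-\BP(f+\Psi[\xi]\in\CD)$, which is at most
$\BE|D-1|$.
\end{proof}

Let $M\geq\kappa$ be a large odd integer. It will be fixed in the proof of Lemma \ref{lemma:insert},
and it depends only on $d$. Given $L>0$, put $R_j=LM^j$, and call the cubes
$R_j(v+[-\frac12,\frac12)^d)$, $v\in\BZ^d$, the {\em $j$-boxes}. For $j\geq1$, the {\em children} of a
$j$-box $Q$ are the $(3M)^d$ $(j-1)$-boxes with centres in $3Q$. Every child $q$ satisfies
$\kappa q\subset5Q$. Two children $q,q'$ are {\em separated} if $\kappa q\cap\kappa q'=\emptyset$. The
{\em $j$th shell} consists of the $j$-boxes with $\|v\|_\infty=\kappa$.

\begin{definition}
Let $T\subset\BR^d$. A $0$-box is {\em void} if it does not meet $T$. For $j\geq1$, a $j$-box is void
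if it has two separated void children. The set $T$ is {\em abundant} if, for some $L$ and infinitely
many $j$, the $j$th shell has no void box.
\end{definition}

\begin{proposition}\label{prop:hit}
If $T$ is a deterministic abundant set, then a.s.\ every unbounded component of $\{f>h\}$ meets $T$.
\end{proposition}

The idea is to take a configuration in which a path reaches a box, and to turn it into one in which a
path reaches $T$, at a cost that does not grow with the box. If the shield of some child does this, we
are done. If not, then nothing we do inside a child can open a route to $T$ that avoids the
neighbourhood of this child. We can then more or less tell afterwards which child was used. As there
are many children to choose from, the cost goes down.

Fix $T$, a corresponding $L$, and a point $u$. A family $\CA$ of paths starting at $u$ is
{\em admissible} if, whenever $\gamma\in\CA$, it also contains every path from $u$ that meets only
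$0$-boxes met by $\gamma$. For $U\subset\BR^d$, let $\CR(\CA,U)$ be the set of functions $\psi$ such
that some path of $\CA$ lies in $\{\psi>h\}$ and meets $U$. This is an open increasing event.

Choose $K_0$ with $K_0\,l(\sqrt dL)>h$, and put $K_j=(2d)^jK_0$. Then $K_j^2/R_j^d\to0$. For a $j$-box
$Q$, let $g_Q$, $\xi_Q$ and $D_Q$ be the objects of Lemma \ref{lemma:shield} with $K=K_j$. If $q$ is a
child of $Q$, then $\xi_q$ consists of $K_j$ points of $5Q$, and the centres of $q$ and $Q$ are within
$\frac32\sqrt dR_j$ of each other. Therefore
\begin{equation}\label{eqn:nested}
\Psi[\xi_q]\leq g_Q\quad\textrm{and}\quad g_q\leq g_Q\quad\textrm{everywhere}.
\end{equation}

Let $A$ be a large number. Call a box $Q$ {\em crowded} if $D_Q(\omega+\xi_Q)>A$, or if it has two
separated crowded children. This depends only on the restriction of $\omega$ to $\kappa Q$. By Lemma
\ref{lemma:shield}(ii), the probability $p_j$ that a $j$-box is crowded satisfies $p_0\leq C_2/A$ and
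$p_j\leq C_2/A+(3M)^{2d}p_{j-1}^2$, where $C_2$ depends on neither $j$ nor $A$. So for large $A$,
\begin{equation}\label{eqn:crowded}
p_j\leq2C_2/A\quad\textrm{for all }j.
\end{equation}
A box is {\em good} if it is neither void nor crowded. All but at most $n_0:=2(2\kappa)^d$ children of
a good box are good.

\begin{lemma}\label{lemma:insert}
For each $A$ there is a $\Gamma<\infty$ with the following property. For every $j$, every $j$-box $Q$
with $u\notin5Q$, every admissible $\CA$ and every decreasing event $\CD$,
\begin{equation}\label{eqn:insert}
\BP\big(Q\textrm{ is good},\ f\in\CR(\CA,Q),\ f+g_Q\in\CD\big)
\leq\Gamma\,\BP\big(f\in\CR(\CA,T)\cap\CD\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the larger of $1/\BP({\rm Poi}(\beta L^d)=K_0)$ and $2(3M)^dA$. Write $E$ for the
event on the left of \eqref{eqn:insert}, and $\CB$ for $\CR(\CA,T)\cap\CD$. We use induction on $j$.

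Let $j=0$. Add uniform points to $Q$ until it holds at least $K_0$ points. The new configuration has
density at most $\Gamma$. Its field $f'$ satisfies $f\leq f'\leq f+g_Q$ and exceeds $h$ on $Q$. On
$E$, we can follow a path of $\CA$ into $Q$ and continue along a segment to a point of $T\cap Q$.
Hence $f'\in\CB$ on $E$, which gives \eqref{eqn:insert}.

Now let $j\geq1$. For a child $q$, let $\CD_q$ be the decreasing event consisting of the $\psi$ such
that every path of $\CA$ which lies in $\{\psi>h\}$ and meets $T$ also meets $\kappa q$. Let $E_1$ be
the part of $E$ on which $f+g_q\notin\CD_q$ for some good child $q$, and let $E_2=E\setminus E_1$.

Suppose that $E_1$ occurs because of the child $q$. Then some path of $\CA$ in $\{f+g_q>h\}$ meets $T$
and avoids $\kappa q$. By Lemma \ref{lemma:shield}(i) and \eqref{eqn:nested}, it follows that
$f+\Psi[\xi_q]\in\CB$. Also $D_q(\omega+\xi_q)\leq A$, because $q$ is good. Hence
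\begin{equation}\label{eqn:E1}
\BP(E_1)\leq\sum_q\BE\big[D_q(\omega);\ D_q(\omega)\leq A,\ f\in\CB\big]
\leq(3M)^dA\,\BP(f\in\CB)\leq\frac\Gamma2\,\BP(f\in\CB).
\end{equation}

We turn to $E_2$. Give every $(j-1)$-box $q$, child or not, the weight $\mu(q)=2^{-k}$, where
$kR_{j-1}$ is the sup-distance between the centres of $q$ and $Q$. The boxes inside $Q$ have weight
greater than $2^{-M/2}$. The boxes that are not children have $k>3M/2$, so for large $M$ their total
weight is at most $2^{-M}/(4\cdot3^d)$. For a path $\gamma$, let $\mu(\gamma)$ be the total weight of
the $(j-1)$-boxes that it meets. The families
\[
\CA_t:=\{\gamma\in\CA:\mu(\gamma)\leq t\},\qquad t\in I:=\{2^{-i}:i\in\BZ,\ M/2<i\leq M\},
\]
are admissible. We prove two deterministic inequalities, in which $q$ ranges over the children of $Q$.

First, on $E$,
\begin{equation}\label{eqn:many}
\sum_{t\in I}\ \sum_{q\textrm{ good}}\frac{\mu(q)}t\,{\bf 1}\{f\in\CR(\CA_t,q)\}
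\geq\frac M{8\cdot3^d}-2n_0.
\end{equation}
Indeed, let $\gamma\in\CA$ be a path in $\{f>h\}$ that meets $Q$, and let $t\in I$. The weight of an
initial segment of $\gamma$ starts below $t$ and ends above $t$. A short extension of a segment meets
only the box containing its endpoint and the neighbours of that box. It therefore multiplies the
weight by at most $2\cdot3^d$. So some initial segment has weight between $t/(2\cdot3^d)$ and $t$.
This segment belongs to $\CA_t$, and the children that it meets have total weight at least
$t/(4\cdot3^d)$. Thus the sum in \eqref{eqn:many}, taken over all children, is at least
$M/(8\cdot3^d)$. A single child $q$ contributes only for $t\geq\mu(q)$, and so contributes at most 2.
This proves \eqref{eqn:many}.

Second, with $C_3=2^\kappa(2\kappa+1)^d$,
\begin{equation}\label{eqn:few}
\sum_{t\in I}\sum_q\frac{\mu(q)}t\,{\bf 1}\{f\in\CR(\CA_t,T)\cap\CD\cap\CD_q\}
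\leq2C_3\,{\bf 1}\{f\in\CB\}.
\end{equation}
Indeed, suppose that the left side is not zero. Then $f\in\CB$. Let $t^*$ be the least $t\in I$ with
$f\in\CR(\CA_t,T)$, and let $\gamma^*\in\CA_{t^*}$ be a path that witnesses this. If $f\in\CD_q$, then
$\gamma^*$ meets $\kappa q$. The total weight of such $q$ is at most $C_3\mu(\gamma^*)\leq C_3t^*$.
Summing $C_3t^*/t$ over $t\geq t^*$ gives \eqref{eqn:few}.

We now fix $M$ so large that the right side of \eqref{eqn:many} is at least $4C_3$. On $E_2$, every
good child $q$ satisfies $f+g_q\in\CD\cap\CD_q$, by \eqref{eqn:nested}. Use \eqref{eqn:many}, then the
induction hypothesis for $q$, $\CA_t$ and $\CD\cap\CD_q$, and then \eqref{eqn:few}. This gives
\begin{align*}
4C_3\,\BP(E_2)
&\leq\sum_{t,q}\frac{\mu(q)}t\,
\BP\big(q\textrm{ is good},\ f\in\CR(\CA_t,q),\ f+g_q\in\CD\cap\CD_q\big)\\
&\leq\Gamma\sum_{t,q}\frac{\mu(q)}t\,\BP\big(f\in\CR(\CA_t,T)\cap\CD\cap\CD_q\big)
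\leq2C_3\Gamma\,\BP(f\in\CB).
\end{align*}
Together with \eqref{eqn:E1}, this is \eqref{eqn:insert}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hit}]
For a rational point $u$, let $H$ be the event that $u$ lies in an unbounded component of $\{f>h\}$
which misses $T$. It suffices to show that $\BP(H)=0$. Let $\CA$ be the family of all paths from $u$.
Take $j$ such that $u$ lies in the $j$-box $Q_j^o$ centred at $o$, and such that the $j$th shell has no
void box. Let $\CD_j$ be the decreasing event consisting of the $\psi$ for which no path in
$\{\psi>h\}\cap Q^o_j$ joins $u$ to $T$.

On $H$ we have $f\in\CD_j$, and $f\in\CR(\CA,Q)$ for some $Q$ in the $j$th shell. For such $Q$, the
cube $\kappa Q$ is disjoint from $Q_j^o$. So by parts (i) and (iii) of Lemma \ref{lemma:shield},
$\BP(f\in\CD_j,\ f+g_Q\notin\CD_j)\to0$ as $j\to\infty$. With \eqref{eqn:crowded} and Lemma
\ref{lemma:insert}, we obtain
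\[
\BP(H)\leq(2\kappa+1)^d\Big(\frac{2C_2}A+o(1)+\Gamma\,\BP\big(f\in\CR(\CA,T)\cap\CD_j\big)\Big).
\]
The events $\CR(\CA,T)\cap\CD_j$ decrease to the empty set. Let first $j\to\infty$, and then
$A\to\infty$.
\end{proof}

\section{Existence of a connected abundant set}\label{sec:ref}

To deduce uniqueness from Proposition \ref{prop:hit}, we need a connected abundant subset of
$\Psi_{>h}$ which is built from only a part of $\eta$. We will obtain it by comparison with site
percolation, so we treat that model first. The counting of binary trees below is a standard
renormalization device, see for instance \cite{Rath}.

\begin{lemma}\label{lemma:site}
For all sufficiently small $\epsilon>0$, depending only on $d$, Bernoulli site percolation on $\BZ^d$
with parameter $1-\epsilon$ a.s.\ has the following property. If $L>0$ and $T$ meets the $0$-box
centred at $Lv$ for every $v$ in the infinite open cluster, then $T$ is abundant.
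\end{lemma}

\begin{proof}
Identify $0$-boxes with sites. A void $j$-box is the root of a binary tree of void boxes in which
siblings are separated. There are at most $(3M)^{2d\,2^j}$ possible trees. Fix one, and let $V$ be its
set of $2^j$ leaves. Leaves that descend from separated $i$-boxes are at sup-distance at least
$(\kappa-5)M^i\geq2^i$. So a set of sup-diameter less than $2^i$ contains at most $2^i$ leaves. In
particular, the bounding box of a $*$-connected set $W$ contains at most $2|W|$ leaves.

For small $\epsilon$ all closed $*$-clusters are finite. The exterior boundary of a finite open
cluster is closed and $*$-connected \cite{Timar}. So every site outside the infinite open cluster lies
in the bounding box of a closed $*$-cluster. Suppose that $V$ misses the infinite open cluster. Then
there are disjoint closed $*$-connected sets of total size at least $|V|/2$, which can be indexed by
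distinct leaves lying in their bounding boxes. For small $\epsilon$, the probability of this is at
most
\[
\epsilon^{|V|/4}\Big(1+\sum_W\epsilon^{|W|/2}\Big)^{|V|}\leq(2\epsilon^{1/4})^{2^j},
\]
where $W$ ranges over the finite $*$-connected sets whose bounding box contains $o$. If also
$2\epsilon^{1/4}(3M)^{2d}\leq1/2$, the Borel--Cantelli lemma shows that only finitely many shells
contain a void box.
\end{proof}

\begin{proposition}\label{prop:ref}
Let $h<h_c$. We can write $\eta=\eta'+\omega$, with independent Poisson processes of positive rates,
and construct from $\eta'$ a connected set $T\subset\{\Psi[\eta']>h\}$, in such a way that
$(\eta',T)$ is independent of $\omega$ and $T$ is abundant with positive probability.
\end{proposition}

The proof uses the dynamic renormalization of Grimmett and Marstrand \cite{GM}. Rotation invariance
makes their steering unnecessary.

\begin{proof}
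{\em Splitting $\eta$.} By the proof of Theorem \ref{thm:sharp}(b), $\{\Psi^J>h\}$ percolates for
some $J$. By uniform continuity and since $l(2^J)>0$, there is an $s>1$ such that
$k(r):=l_J(r/s)\leq l(r)$ for all $r$. The function $k$ vanishes beyond $R:=s2^J$. Write
$\eta=\eta_0+\eta_1+\omega$, where the three processes are independent, $\eta_0$ has rate $s^{-d}$, and
the other two have equal rates. Put $\eta'=\eta_0+\eta_1$. For a point set $\zeta$, let
\[
O(\zeta):=\Big\{y:\sum_{x\in\zeta}k(|x-y|)>h\Big\}.
\]
By scaling, $O(\eta_0)$ percolates a.s.

For $v\in\BZ^d$, put $G_v=B(Lv,L/4)$ and $\Lambda_v=B(Lv,4L)$, where $L$ will be large. Split $\eta_1$
into $11^d$ independent processes of equal rates, one for each residue of $v$ modulo 11. Let $\zeta_v$
be the restriction to $B(Lv,5L)$ of the process belonging to $v$. The $\zeta_v$ are independent.

Tile space by {\em cells} of side $R$. Since $l>0$, a cell $Q$ with sufficiently many points of
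$\zeta_v$ satisfies $5Q\subset\{\Psi[\eta']>h\}$. We then call $5Q$ a {\em $v$-seed}. Each cell inside
$B(Lv,5L)$ gives a $v$-seed independently, with a probability $\pi_1>0$ that does not depend on $L$.

\medskip
{\em A connection estimate.} Let $\delta\in(0,1)$. We claim that the following holds for large $L$.
If $v,v'$ are neighbours and $S$ is a deterministic connected set which contains $G_o$ and meets
$G_{v'}$, then
\begin{equation}\label{eqn:fresh}
\BP\big(\textrm{no path in }O(\eta_0)\cap\Lambda_v\textrm{ joins $S$ to }G_v\big)\leq3\sqrt\delta.
\end{equation}
A sphere of radius $\rho$ is covered by $n_d$ balls of radius $\rho/6$ centred on it, where $n_d$
depends only on $d$. Choose $r$ so that $B(o,r)$ meets an unbounded component of $O(\eta_0)$ with
probability at least $1-\delta^{n_d}$. Let $L>2r$, and let $x$ satisfy
$\rho:=|x-Lv|\in[L/2,3L/2]$. By rotation invariance and the FKG inequality, with probability at least
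$1-\delta$ the ball $B(x,r)$ is joined to $G_v$ in $O(\eta_0)$ within the closure of $B(x,\rho)$. This
closure lies in $\Lambda_v$.

Put $\pi=\BP(B(o,r)\subset O(\eta_0))>0$ and $m=\lceil1/(\pi\sqrt\delta)\rceil$. For large $L$, the set
$S$ contains points $x_1,\ldots,x_m$ within $L/4$ of $G_{v'}$, at mutual distances greater than
$2(r+R)$. The events $\{B(x_i,r)\subset O(\eta_0)\}$ are independent. By the FKG inequality, the
probability that the $i$th one occurs without the connection to $G_v$ is at most $\pi\delta$. So the
left side of \eqref{eqn:fresh} is at most $(1-\pi)^m+m\pi\delta\leq3\sqrt\delta$.

\medskip
{\em The exploration.} We examine sites of $\BZ^d$ one at a time, starting with $o$. We condition on
the event, of positive probability, that $G_o$ is covered by $o$-seeds. (Off this event we put
$T=\emptyset$.) At any time, let $\Lambda$ be the union of the $\Lambda_v$, and $Z$ the union of the
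$v$-seeds, over the sites $v$ examined so far. Let $S$ be the component of $o$ in the open set
$(O(\eta_0)\cap\Lambda)\cup Z$. A site $v$ is {\em occupied} if $S$ meets $G_v$ just after $v$ has been
examined. We go through the unexamined neighbours of occupied sites in breadth-first order. The sets
$S$ increase, and we let $T$ be their union. It is connected and lies in $\{\Psi[\eta']>h\}$.

Suppose that $v$ is about to be examined. Let $E$ be the union of the cells $Q$ for which $5Q$ meets
the current $S$. Points outside $E$ do not affect $O(\eta_0)$ within distance $R$ of $S$. So changing
them changes neither $S$ nor any earlier step. Since $E$ takes countably many values, the following
holds conditionally on the past and on $\eta_0|_E$: the process $\eta_0|_{E^c}$ is Poisson, and
$\zeta_v$ is independent of it and has its original law. We work under this conditioning.

Let $Y$ be the union of $G_v$ and the components of $O(\eta_0|_{E^c})\cap\Lambda_v$ that meet $G_v$.
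These components miss $S$. Let $N$ be the number of cells $Q\subset E$ for which $5Q$ meets $Y$.
Complete $\eta_0|_{E^c}$ to a Poisson process $\tilde\eta_0$ by adding a fresh sample in $E$. Given
$Y$, the fresh sample avoids those $N$ cells with probability at least $e^{-NR^d}$. In that case
nothing changes near $Y$, and no path in $O(\tilde\eta_0)\cap\Lambda_v$ joins $G_v$ to $S$. By
\eqref{eqn:fresh},
\[
\BE\,e^{-NR^d}\leq3\sqrt\delta.
\]
On the other hand, if one of the $N$ cells gives a $v$-seed, then this seed joins $S$ to $Y$, and $v$
becomes occupied. Put $\alpha=\min(1,\pi_1/R^d)$. By Jensen's inequality, $v$ fails to be occupied with
conditional probability at most
\[
\BE(1-\pi_1)^N\leq\BE\,e^{-\alpha NR^d}\leq(3\sqrt\delta)^\alpha.
\]
Choose $\delta$ so that this is at most an $\epsilon$ as in Lemma \ref{lemma:site}, and then choose
$L$. The exploration can now be coupled, step by step, with site percolation of parameter
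$1-\epsilon$, so that all sites in the open cluster of $o$ are occupied. With positive probability
this is the infinite open cluster, and then $T$ is abundant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Run the same exploration on $\BZ^2\times\{0\}^{d-2}$, with $1-\epsilon$ above the critical value of
planar site percolation. Then $T$ stays within a bounded distance of $\BR^2\times\{0\}^{d-2}$, and it
is unbounded with positive probability. Ergodicity under translations parallel to this plane completes
the proof.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

As in \cite{BM}, we work with the open set $\Psi_{>h}$ and then pass to $\Psi_{\geq h}$.

\begin{lemma}\label{lemma:closed}
For every $h$ we have $\theta_\geq(h)=\theta_>(h)$. Moreover, a.s.\ every unbounded component of
$\Psi_{\geq h}$ lies in the closure of the union of the unbounded components of $\Psi_{>h}$.
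\end{lemma}

\begin{proof}
Let $U$ be $\{o\}$ or a ball with rational centre and radius. Let $\CD$ be the decreasing event that
$U$ meets no unbounded component of the open level set at $h$. Suppose that $U$ meets an unbounded
component of $\Psi_{\geq h}$. Since $l>0$, we then have $\Psi+\Psi[\xi_{Q,1}]\notin\CD$ for every cube
$Q$. Letting $Q$ grow in Lemma \ref{lemma:shield}(iii), we see that a.s.\ on this event
$\Psi\notin\CD$. Both claims follow.
\end{proof}

In particular, suppose that $\Psi_{>h}$ has no unbounded component. Then neither has $\Psi_{\geq h}$.
If $\Psi_{>h}$ has exactly one, then its closure is the only unbounded component of $\Psi_{\geq h}$.

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Take $\eta'$, $\omega$ and $T$ from Proposition \ref{prop:ref}, and condition on $(\eta',T)$. If $T$ is
abundant, Proposition \ref{prop:hit} with $\varphi=\Psi[\eta']$ shows that a.s.\ every unbounded
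component of $\Psi_{>h}$ meets $T$. As $T$ is a connected subset of $\Psi_{>h}$, there is then only one
such component. So uniqueness has positive probability, and by ergodicity it has probability one.
Lemma \ref{lemma:closed} gives the statements about $\Psi_{\geq h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
The two functions agree by Lemma \ref{lemma:closed}. By \eqref{eqn:limit}, if $\CC_{o,>}(h')$ is
unbounded for all $h'<h$, then so is $\CC_{o,\geq}(h)$. This gives left-continuity at every level.
Above $h_c$ the functions vanish.

For right-continuity at $h<h_c$ we use the argument of \cite{vdBK}, as was done in \cite{BM}. Fix
$h_1\in(h,h_c)$. If $\CC_{o,>}(h)$ is unbounded, then by Theorem \ref{thm:uniqueness} it a.s.\ contains
a path from $o$ to the unbounded component of $\Psi_{>h_1}$. The minimum of $\Psi$ on this path exceeds
$h$. So $\CC_{o,>}(h')$ is unbounded for some $h'>h$.
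\end{proof}

At $h_c$ there is no reference cluster, and we return to the strategy of Burton and Keane. Smoothness
enters only through the next lemma. Call an open set $O$ {\em tame} if every point of $\BR^d$ has
arbitrarily small open neighbourhoods $U$ such that $U\cap O$ has finitely many components.

\begin{lemma}\label{lemma:tame}
If $l$ is smooth, then for every $h$ the set $\Psi_{>h}$ is a.s.\ tame.
\end{lemma}

\begin{proof}
Here we use the original, untruncated $l$. The field is a.s.\ continuous with values in $(0,\infty]$,
and it is $C^2$ off $\eta$. By the implicit function theorem, it suffices to prove the following for
each ball $B$. Almost surely, $\Psi\neq h$ on $\eta\cap B$, and $(\Psi-h,\nabla\Psi)$ has no zero in
$B\setminus\eta$.

Consider pairs of disjoint rational balls $U_1,U_2$, disjoint from $B$, such that for all $y\in B$ and
$x_i\in U_i$ we have $l'(|x_i-y|)<0$ and the points $y,x_1,x_2$ are not collinear. There is a.s.\ such
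a pair in which each $U_i$ contains exactly one point $x_i$ of $\eta$. Fix the pair, and condition on
this event and on the other points. Then $(x_1,x_2)$ is uniform on $U_1\times U_2$.

For $y\in\eta\cap B$, the value $\Psi(y)$ is either infinite or strictly decreasing in $|x_1-y|$. So it
is a.s.\ different from $h$. Next consider the $C^1$ map
\[
(y,x_1,x_2)\mapsto(\Psi(y)-h,\nabla\Psi(y))\in\BR^{d+1}
\]
on $(B\setminus\eta)\times U_1\times U_2$. Its derivative in $x_i$, in a direction $e$ orthogonal to
$x_i-y$, is a non-zero multiple of $(0,e)$. As the three points are not collinear, these vectors span
$\{0\}\times\BR^d$. The derivative in $x_1$ in the direction $x_1-y$ has a non-zero first coordinate.
So the map is a submersion, and its zero set is a $C^1$ manifold of dimension $2d-1$. The projection of
this manifold to $U_1\times U_2\subset\BR^{2d}$ has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
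Let $N$ be the a.s.\ constant number of unbounded components of $\Psi_{>h}$. By Lemma
\ref{lemma:closed}, it suffices to show that $N\leq1$.

\medskip
{\em Excluding $2\leq N<\infty$.} This step is a density version of the argument in \cite{NS}, and it
does not use smoothness. Choose one of the $N$ components uniformly. This is a non-empty stationary open
set, so by the ergodic theorem it a.s.\ has a positive density. The $N$ densities add up to
$\theta_>(h)$, so each of them is smaller than $\theta_>(h)$.

Take a cube that meets all $N$ components with positive probability. Add so many uniform points to it
that their field exceeds $h$ on the cube. With positive probability, the new level set has a component
of lower density at least $\theta_>(h)$. This is impossible, because the law of the new configuration
is absolutely continuous with respect to that of $\eta$.

\medskip
{\em Creating forks.} Suppose that $N=\infty$. For every $n$ the set $\BZ^d\setminus B(o,n)$ is
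abundant, since no box is void when $L$ is large. By Proposition \ref{prop:hit}, a.s.\ every unbounded
component is {\em rich}, by which we mean that it contains infinitely many points of $\BZ^d$.

Choose $a_1,a_2,a_3\in\BZ^d$ which, with positive probability, lie in distinct unbounded components
$\CC_1,\CC_2,\CC_3$. Let $Q_0$ be a cube containing the $a_i$. Let $\xi$ consist of $K$ uniform points
in $Q_0$, with $K$ so large that $\Psi[\xi]>h$ on $Q_0$. By Lemma \ref{lemma:shield}(iii), there is a
cube $Q\supset Q_0$ such that, with positive probability, the event above occurs and the $a_i$ are
still in distinct components of $\{\Psi+\Psi[\xi_{Q,K}]>h\}$.

Let $W$ be the closure of $\kappa Q$, and put $O'=\{\Psi+\Psi[\xi]>h\}$. By Lemma
\ref{lemma:shield}(i), $\Psi[\xi]\leq\Psi[\xi_{Q,K}]$ outside $W$. So on the event just described, the
sets $\CC_i$ lie in one component $\CC$ of $O'$, but no path in $O'\setminus W$ joins two of them.

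By Lemma \ref{lemma:tame} and absolute continuity, $O'$ is a.s.\ tame. By compactness, this has two
consequences. First, only finitely many components of $\CC\setminus W$ meet a given sphere enclosing
$W$. As the $\CC_i$ are rich, at least three components of $\CC\setminus W$ are then rich. Second,
$\CC\cap W$ is covered by finitely many bounded connected subsets of $\CC$. Joining these by paths, we
see that it lies in a single one.

Call $z\in\BZ^d$ a {\em fork} if $\Psi_{>h}$ has a component $\CC$ with the following properties.
\begin{itemize}
\item Among the components of $\CC\setminus(z+W)$, which we call the {\em branches} at $z$, the number
of rich ones is finite and at least three.
\item The set $\CC\cap(z+W)$ lies in a connected set $H_z\subset\CC\cap B(z,\rho)$.
\end{itemize}
By the above and absolute continuity, we can fix an integer $\rho$ such that $W\subset B(o,\rho)$ and
$\pi:=\BP(o\textrm{ is a fork})>0$.

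\medskip
{\em Counting forks.} We count as in \cite{BK}, in the form given in \cite[Chapter 3]{MR}. Let $\CF$ be
a finite non-empty set of forks in $3\rho\BZ^d$ belonging to the same component. For distinct
$z,w\in\CF$, let $b_z(w)$ be the branch at $z$ that contains $H_w$. Every other branch at $z$ avoids
$w+W$ and is attached to $H_z$. So it lies in $b_w(z)$. Call a rich branch at a fork of $\CF$
{\em free} if it contains no $H_w$ with $w\in\CF$. By what we just saw, the free branches are pairwise
disjoint.

We claim that there are at least $|\CF|+2$ free branches. This is clear when $|\CF|=1$. Otherwise,
choose $z\in\CF$ and a branch $b$ at $z$ that contains as many of the $H_w$ as possible. Then $b$
contains every $H_w$ with $w\neq z$, for if it missed $H_w$, then $b_w(z)$ would contain more. Hence
adding $z$ to $\CF\setminus\{z\}$ creates at least two free branches. It destroys at most one, by
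disjointness. The claim follows by induction.

Given $m$, choose $r$ such that, with probability at least $\pi/2$, the origin is a fork all of whose
rich branches contain at least $m$ lattice points of $B(o,r)$. Apply the claim, one component at a
time, to the forks in $3\rho\BZ^d\cap[-n,n]^d$ that have the translate of this property. We find at
least $m$ distinct lattice points of $[-n-r,n+r]^d$ per fork. Taking expectations and letting
$n\to\infty$ gives $m(\pi/2)(3\rho)^{-d}\leq1$. For large $m$ this is a contradiction.
\end{proof}

\noindent{\bf Remark:} The proof applies to any $l$ and $h$ for which $\Psi_{>h}$ is a.s.\ tame. We do
not know whether tameness holds for every continuous $l$. We also do not know whether
$\theta_\geq(h_c)=0$, which would remove the smoothness assumption altogether. For Bernoulli
percolation the absence of a critical infinite cluster has recently been proved in all dimensions (see
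\cite{WY} and the references there), but those proofs rely on independence.

\begin{thebibliography}{99}

\bibitem{AG} M. Aizenman and G. Grimmett, Strict monotonicity for critical points in percolation and
ferromagnetic models. {\em J. Stat. Phys.} {\bf 63} (1991), 817--835.

\bibitem{vdBK} J. van den Berg and M. Keane, On the continuity of the percolation probability
function. {\em Contemp. Math.} {\bf 26} (1984), 61--65.

\bibitem{BM} E. Broman and R. Meester, Phase transition and uniqueness of levelset percolation.
{\em J. Stat. Phys.} {\bf 167} (2017); arXiv:1605.01275.

\bibitem{BK} R. M. Burton and M. Keane, Density and uniqueness in percolation.
{\em Comm. Math. Phys.} {\bf 121} (1989), 501--505.

\bibitem{DGRS} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo, Equality of critical
parameters for percolation of Gaussian free field level sets. {\em Duke Math. J.} {\bf 172} (2023).

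\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion, Sharp phase transition for the
random-cluster and Potts models via decision trees. {\em Ann. of Math.} {\bf 189} (2019), 75--99.

\bibitem{DRT2} H. Duminil-Copin, A. Raoufi and V. Tassion, Exponential decay of connection
probabilities for subcritical Voronoi percolation in $\BR^d$.
{\em Probab. Theory Related Fields} {\bf 173} (2019), 479--490.

\bibitem{GKR} A. Gandolfi, M. Keane and L. Russo, On the uniqueness of the infinite occupied cluster
in dependent two-dimensional site percolation. {\em Ann. Probab.} {\bf 16} (1988), 1147--1157.

\bibitem{GM} G. R. Grimmett and J. M. Marstrand, The supercritical phase of percolation is well
behaved. {\em Proc. Roy. Soc. London Ser. A} {\bf 430} (1990), 439--457.

\bibitem{HP} O. H\"aggstr\"om and Y. Peres, Monotonicity of uniqueness for percolation on Cayley
graphs: all infinite clusters are born simultaneously.
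{\em Probab. Theory Related Fields} {\bf 113} (1999), 273--285.

\bibitem{LM} R. Lachi\`eze-Rey and S. Muirhead, Percolation of the excursion sets of planar symmetric
shot noise fields. arXiv:1910.14504.

\bibitem{LPY} G. Last, G. Peccati and D. Yogeshwaran, Phase transitions and noise sensitivity on the
Poisson space via stopping sets and decision trees. arXiv:2101.07180.

\bibitem{MR} R. Meester and R. Roy, {\em Continuum Percolation}. Cambridge University Press, 1996.

\bibitem{NS} C. M. Newman and L. S. Schulman, Infinite clusters in percolation models.
{\em J. Stat. Phys.} {\bf 26} (1981), 593--611.

\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm and R. Servedio, Every decision tree has an
influential variable. {\em Proc. 46th IEEE FOCS} (2005), 31--39.

\bibitem{PS} C. Panagiotis and A. Stauffer, Uniqueness of the infinite cluster for monotone
percolation models without insertion tolerance. arXiv:2603.29420.

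\bibitem{Rath} B. R\'ath, A short proof of the phase transition for the vacant set of random
interlacements. {\em Electron. Commun. Probab.} {\bf 20} (2015).

\bibitem{SevS} F. Severo, Sharp phase transition for Gaussian percolation in all dimensions.
arXiv:2105.05219.

\bibitem{SevU} F. Severo, Uniqueness of unbounded component for level sets of smooth Gaussian fields.
arXiv:2208.04340.

\bibitem{Timar} \'A. Tim\'ar, Boundary-connectivity via graph theory.
{\em Proc. Amer. Math. Soc.} {\bf 141} (2013), 475--480.

\bibitem{WY} W. Wu and S. Yang, A new proof for $\theta(p_c)=0$. arXiv:2612.32129.

\end{thebibliography}

\end{document}
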